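\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\dn}[1]{{\downarrow}#1}

\begin{document}
\title[Higher-rank graphs with prescribed graded $K$-theory]{Existence and non-existence of higher-rank graphs with prescribed graded $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertex matrices of a $k$-graph commute, and for $k\le2$ every commuting family of nonnegative integer matrices occurs. We ask which families occur in higher rank up to isomorphism of graded $K$-theory. For each $k\ge4$ we exhibit commuting positive integer matrices whose dimension module does not come from any row-finite $k$-graph without sources, finite or infinite. The same holds for all their odd multiples. The obstruction is a lifting property modulo $4$ that the graded $K$-theory of every $k$-graph enjoys. In the other direction, we construct finite $k$-graphs of any rank with prescribed linear algebra: up to a shift and a scalar, every finite-dimensional graded module over $\Q[x_1,\dots,x_k]$ is the non-Perron part of the rational graded $K$-theory of a strongly connected finite $k$-graph. In particular, all sufficiently divisible multiples of the matrices above do come from $k$-graphs.
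\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher-rank graphs, or $k$-graphs, were defined by Kumjian and Pask \cite{KP} as combinatorial models for the higher-rank Cuntz--Krieger algebras of Robertson and Steger \cite{RS}. Many invariants of their $C^*$-algebras are homological, and Gillaspy and Wu \cite{GW} proved that the cubical and the categorical (co)homology of a $k$-graph coincide for every coefficient module. For $K$-theory, the module that matters is the \emph{dimension module} $D(\Lambda)$, an ordered $\Z^k$-module built from the vertex matrices of $\Lambda$. It is the $K_0$-group of the crossed product of $C^*(\Lambda)$ by the gauge action, and it does not change when $C^*(\Lambda)$ is twisted by a $2$-cocycle \cite{KP,KPS}. It is also the graded Grothendieck group of the Kumjian--Pask algebra \cite{HMPS}. Its homology is the homology of the path groupoid of $\Lambda$, and forms the second page of the spectral sequence converging to $K_*(C^*(\Lambda))$ \cite{Ev,FKPS}.

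To use such an invariant one needs to know its range, and this leads to a basic existence problem. Which commuting matrices come from a $k$-graph? When $k=1$ there is nothing to check. When $k=2$, any bijection between the paths counted by $A_1A_2$ and those counted by $A_2A_1$ defines a $2$-graph \cite[Section 6]{KP}. From rank three on, the bijections must satisfy an associativity condition \cite{FS,HRSW}, which is a heavily overdetermined system of equations in permutations. An example of Spielberg, recorded in \cite{morphs}, shows that it need not have a solution. The known solutions typically come from additional structure, such as products, pullbacks, or groups acting on buildings and cube complexes \cite{KP,RS,LV}.

Spielberg's example concerns a fixed set of vertices and very small entries. For the range of the invariant, one should allow the vertex set to change. We therefore call a commuting family \emph{realizable} if its dimension module is that of some $k$-graph. This is the higher-rank form of realization up to shift equivalence (cf.~\cite{HMPS}). One might hope that every commuting family of positive matrices is realizable, at least if its entries are large.

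In this paper we show that this is false, and we also give a general construction of $k$-graphs which shows how narrowly it fails. Our first result (Theorem~\ref{thm:no}) provides, for every $k\ge4$, commuting positive integer matrices $A_1,\dots,A_k$ such that $(\nu A_1,\dots,\nu A_k)$ is not realizable for any odd $\nu$. Infinite $k$-graphs do not help, nor does forgetting the order or passing to direct summands. The entries can be taken as large, and their ratios as close to $1$, as we please. Our second result (Theorem~\ref{thm:yes}) starts from an arbitrary finite-dimensional graded module over $\Q[x_1,\dots,x_k]$, given by commuting matrices $X_1,\dots,X_k$. It produces a finite $k$-graph with positive vertex matrices whose dimension module is, rationally and up to a scalar, the sum of a Perron line and the module on which the generators act by $1+X_i$. The two theorems apply to the same matrices. Thus there are positive families of which every sufficiently divisible multiple is realizable and no odd multiple is (Corollary~\ref{cor:both}). To our knowledge, neither an obstruction for the dimension modules of positive families nor a construction of this generality was previously available.

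The proof of the first result is elementary, but the idea comes from topology. A $k$-graph can be viewed as a coherent diagram of finite sets and correspondences, and such diagrams have stable homotopy types; see \cite{LLS}, and \cite{Li} for ample groupoids. Realizing a module is then related to Steenrod's problem on equivariant Moore spaces, which Carlsson \cite{Ca} answered negatively. Our obstruction is a combinatorial form of the fact that the second homotopy group of the mod $2$ Moore spectrum is $\Z/4$. To violate it we encode the Fano plane in a module over four variables. The encoding of point--line configurations in multigraded modules is due to Schmiermann \cite{Sch}, and De Clercq \cite{DC} uses it, in particular for the Fano plane, to obtain commuting matrices without commuting lifts modulo $p^2$.

The proof of the second result is probabilistic. We build a finite random field on a slab in $\Z^k$ whose conditional expectations are given by the $X_i$. Its inclusion--exclusion rule is familiar from unilateral autoregressions on lattices \cite{Wh} and from regular dilations of commuting contractions \cite{Br}. We then avoid solving the associativity equations, by forming a $k$-graph out of the cosets of the symmetry groups of the field. The last step uses the standard fact that polynomials with nonnegative coefficients in commuting shifts again give commuting shifts (cf.~\cite{Na} and \cite[Definition 1.9]{KP}).

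These results do not amount to a complete description of the range. We do not settle whether every commuting triple of positive matrices is realizable. Our existence theorem requires a dominant Perron eigenvalue, positive integer eigenvalues, and a grading on the nilpotent parts.

Here is an outline of the paper. Section~\ref{sec:prelim} fixes notation and compares dimension modules of rationally similar families. In Section~\ref{sec:obstruction} we prove the lifting property modulo $4$, and in Section~\ref{sec:fano} we construct a module that violates it. Sections~\ref{sec:field} and~\ref{sec:graph}, which are independent of the previous two, construct the random field and the $k$-graph associated with it. The main theorems are assembled in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Higher-rank graphs}
We write $e_1,\dots,e_k$ for the standard basis of $\Z^k$, and put $e_I=\sum_{i\in I}e_i$ for $I\subset\{1,\dots,k\}$. For $n\in\Z^k$ we set $|n|=\sum_i n_i$, which may be negative. The order on $\Z^k$ is coordinatewise. For commuting matrices $A_1,\dots,A_k$ and $p\in\N^k$ we write $A^p=\prod_iA_i^{p_i}$.

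\begin{defn}[\cite{KP}]
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d\colon\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+n$, there is exactly one way to write $\lambda=\mu\mu'$ with $d(\mu)=m$ and $d(\mu')=n$. We identify $\Lambda^0$ with the set of objects, and write $v\Lambda^nw$ for the set of morphisms of degree $n$ with range $v$ and source $w$. The \emph{vertex matrices} are $A_i(v,w)=|v\Lambda^{e_i}w|$.
\end{defn}

All our $k$-graphs are row-finite and have no sources, that is, $0<|v\Lambda^n|<\infty$ for all $v$ and $n$. We call $\Lambda$ \emph{finite} if $\Lambda^0$ is finite.

\subsection{Dimension modules}
Let $R=\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$.

\begin{defn}\label{def:D}
Let $A=(A_1,\dots,A_k)$ be a commuting family of row-finite integer matrices indexed by a set $V$. Its \emph{dimension module} $D(A)$ is the abelian group with generators $[v,n]$, for $v\in V$ and $n\in\Z^k$, and relations
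\[
[v,n]=\sum_{w}A^p(v,w)\,[w,n+p]\qquad(p\in\N^k).
\]
It is an $R$-module via $t^p[v,n]=[v,n-p]$. If the $A_i$ are nonnegative, we order $D(A)$ by the cone generated by the elements $[v,n]$. We write $D(\Lambda)$ for the dimension module of the vertex matrices of $\Lambda$. A nonnegative family $A$ is \emph{realizable} if $D(A)\cong D(\Lambda)$ as ordered $R$-modules for some $k$-graph $\Lambda$.
\end{defn}

Thus $D(A)$ is the direct limit of copies of the group of finitely supported integer row vectors, indexed by $\Z^k$, and $t_i$ acts by right multiplication by $A_i$. In particular $D(A)$ is torsion-free.

Two families are \emph{similar} if they are simultaneously conjugate over $\Q$. A statement holds for \emph{sufficiently divisible} $\nu$ if it holds for all positive multiples of some positive integer.

\begin{lemma}\label{lem:compare}
Let $A$ and $B$ be commuting families of primitive nonnegative rational matrices, similar to $(\lambda_i\oplus C_i\oplus J_i)_i$ and $(\lambda_i\oplus C_i\oplus J_i')_i$ respectively. Suppose that each $C_i$ is invertible with spectral radius less than the positive number $\lambda_i$, and that $J_1\cdots J_k$ and $J'_1\cdots J'_k$ are nilpotent. Then $D(\nu A)\cong D(\nu B)$ as ordered $R$-modules for all sufficiently divisible $\nu$.
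\end{lemma}

\begin{proof}
Write $S^{-1}A_iS=\lambda_i\oplus C_i\oplus J_i$, and let $r$ be the size of $C_i$. Choose $\nu_1$ so that $\nu_1A$ is integral and $S^{\pm1}$, $\lambda_i^{\pm1}$, $C_i^{\pm1}$ are defined over $\Z[1/\nu_1]$. Let $\nu$ be a multiple of $\nu_1^2$. The matrix $\nu A_1=(\nu/\nu_1)(\nu_1A_1)$ acts invertibly on $D(\nu A)$, and every prime factor of $\nu$ divides $\nu/\nu_1$. So $D(\nu A)$ is a $\Z[1/\nu]$-module, and the direct limit may be computed over $\Z[1/\nu]$. Right multiplication by $S$ then gives
\[
D(\nu A)\cong\Z[1/\nu]\oplus\Z[1/\nu]^r,\qquad t_i=\nu\lambda_i\oplus\nu C_i .
\]
The matrix $A_1\cdots A_k$ is primitive with Perron eigenvalue $\lambda_1\cdots\lambda_k$. After a change of sign, the first column of $S$ is its positive eigenvector. By the Perron--Frobenius theorem, a nonzero element of $D(\nu A)$ is positive exactly when its first coordinate is. The same description applies to $D(\nu B)$.
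\end{proof}

\begin{defn}
A commuting family $X=(X_1,\dots,X_k)$ of rational $r\times r$ matrices is \emph{homogeneous} if the space of row vectors has a decomposition $\Q^r=M_0\oplus\dots\oplus M_{T-1}$ with $M_\ell X_i\subset M_{\ell+1}$ for all $\ell$ and $i$, where $M_T=0$.
\end{defn}

Homogeneous families are the same as finite-dimensional graded modules over $\Q[x_1,\dots,x_k]$. Some $M_\ell$ may vanish, so $T$ can be increased at will. By rescaling the $M_\ell$ we see that $X$ is similar to $\varepsilon X$ for every nonzero $\varepsilon\in\Q$.

\section{An obstruction modulo four}\label{sec:obstruction}

Let $\Lambda$ be a $k$-graph and $D=D(\Lambda)$. Let $F$ be a free $R$-module and $\varphi\colon F\to D$ an $R$-linear map. Define $R$-modules and an $R$-linear map by
\begin{equation}\label{eq:NZ}
N=D/(2D+\varphi(F)),\qquad Z=\varphi^{-1}(2D)/2F,\qquad \beta\colon Z\to N,\quad\beta(a)=\tfrac12\varphi(a).
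\end{equation}
The map $\beta$ is well defined because $D$ is torsion-free. Both $N$ and $Z$ are killed by $2$, and all three objects depend only on $\varphi$ modulo $4D$.

\begin{thm}\label{thm:lift}
There is an exact sequence of $R$-modules $0\to N\to E\to Z\to0$ in which $2e=\beta(\bar e)$ for every $e\in E$, where $\bar e$ is the image of $e$ in $Z$.
\end{thm}

The proof uses orientations. An \emph{orientation} of a finite set $Y$ is a generator of the top exterior power of $\Z^Y$; for $Y=\varnothing$ it is a sign. Orientations of disjoint sets can be multiplied, and if the sets have even cardinality, the order of the factors is irrelevant.

\begin{proof}
Fix an $R$-basis of $F$. The elements $t^nb$, with $b$ in this basis and $n\in\Z^k$, form a $\Z$-basis of $F$; let $F^+$ be the monoid they generate. Every element of $D$ is a difference $y-y'$ of positive elements, and $y-y'\equiv y+3y'\pmod{4D}$. We may therefore assume that
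\[
\varphi(b)=\sum_{s\in S_b}[v_s,n_s]
\]
for finite index sets $S_b$.

\emph{Step 1: sets of paths.} Given $a\in F^+$, choose a finite set $Q$ labelled by elements $t^nb$, with the multiplicities prescribed by $a$. For large $m\in\Z^k$ and $w\in\Lambda^0$, put
\[
Q(m,w)=\{(q,s,\lambda): q\in Q\text{ has label }t^nb,\ s\in S_b,\ \lambda\in v_s\Lambda^{m+n-n_s}w\}.
\]
Then $\varphi(a)=\sum_w|Q(m,w)|\,[w,m]$. The factorization property gives bijections
\begin{equation}\label{eq:transition}
Q(m+p,w')\cong\bigsqcup_{\lambda\in\Lambda^pw'}Q(m,r(\lambda))\qquad(p\in\N^k),
\end{equation}
and these are compatible with addition in $p$. This is the only place where we use that $\Lambda$ is a $k$-graph rather than a commuting family.

\emph{Step 2: torsors.} Let $Z^+=\{a\in F^+:\varphi(a)\in2D\}$, and take $a\in Z^+$. For large $m$, all the sets $Q(m,w)$ have even cardinality. Consider families $(o_w)_w$ of orientations of these sets, with $o_w=1$ for all but finitely many of the empty ones. They form a torsor under $\bigoplus_w\Z/2$. By \eqref{eq:transition} and evenness, a family at level $m$ determines one at level $m+p$, and these transition maps compose correctly. Reversing $o_w$ changes the orientation at $(m+p,w')$ by the sign $(-1)^{|w\Lambda^pw'|}$. Hence the direct limit over $m$ is a torsor under $D/2D$.

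Let $O(a)$ be the quotient of this torsor by the image of $\varphi(F)$. It is an $N$-torsor. A transposition of two elements of $Q$ with the same label $t^nb$ acts on the limit as translation by $\varphi(t^nb)$. So all automorphisms of the labelled set $Q$ act trivially on $O(a)$, and $O(a)$ is canonically independent of $Q$.

\emph{Step 3: the extension.} Disjoint union defines maps $O(a)\times O(a')\to O(a+a')$, which are $N$-equivariant in each variable. They are associative, and they are commutative by evenness. So $\bigsqcup_{a\in Z^+}O(a)$ is a cancellative commutative monoid. The group $\Z^k$ acts on it by shifting labels and levels. Since $Z^+$ contains $2F^+$, it generates $\varphi^{-1}(2D)$. The Grothendieck group $\widetilde E$ of our monoid therefore sits in an exact sequence of $R$-modules
\[
0\to N\to\widetilde E\to\varphi^{-1}(2D)\to0 .
\]

For any finite set $Y$ with a disjoint copy $Y'$, the set $Y\sqcup Y'$ has the canonical orientation $\bigwedge_{y\in Y}(y\wedge y')$. It is compatible with bijections and disjoint unions. Applying this to the sets $Q(m,w)$ gives an element $c(a)\in O(2a)$ for every $a\in F^+$. The map $c$ extends to an $R$-linear map $c\colon F\to\widetilde E$ lying over multiplication by $2$. In particular $c(F)\cap N=0$, and $E=\widetilde E/c(F)$ is an extension of $Z$ by $N$.

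Finally, if $Y=\{y_1,\dots,y_{2h}\}$, then
\[
(y_1\wedge\dots\wedge y_{2h})\wedge(y_1'\wedge\dots\wedge y_{2h}')=(-1)^{h(2h-1)}\bigwedge_{j}(y_j\wedge y_j')=(-1)^h\bigwedge_j(y_j\wedge y_j').
\]
For $a\in Z^+$ and $o\in O(a)$, this says that $o+o=c(a)+\frac12\varphi(a)$ in $\widetilde E$. Such elements $o$ generate $\widetilde E$, so $2e=\beta(\bar e)$ for all $e\in E$.
\end{proof}

\section{The Fano module}\label{sec:fano}

Let $p_0,\dots,p_6$ be the nonzero vectors of $\F_2^3$, and let $\ell_0,\dots,\ell_6$ be its two-dimensional subspaces. We place $p_i$ in position $(i,j)$ of a $7\times7$ array whenever $p_i\in\ell_j$, and take the spans of the entries in rectangles.

\begin{constr}\label{constr:fano}
Let $B=\{0,\dots,6\}^4$. For $d\in B$, put
\[
W_d=\operatorname{span}\{p_i: 6-d_1\le i\le d_2,\text{ and }p_i\in\ell_j\text{ for some }j\text{ with }6-d_3\le j\le d_4\}.
\]
These subspaces increase with $d$, and $W_{(6,6,6,6)}=\F_2^3$. Let $L_d\subset\Z^3$ be the preimage of $W_d$, and set
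\[
L=\bigoplus_{d\in B}L_d\ \subset\ P=\bigoplus_{d\in B}\Z^3 .
\]
For $1\le i\le4$, let $X_i$ act on $L_d$ as the inclusion into $L_{d+e_i}$ if $d_i<6$, and as zero if $d_i=6$. For $4<i\le k$, let $X_i=0$. After choosing a basis of each $L_d$, we regard $X$ as a commuting family of integer matrices of size $3\cdot7^4$, acting on row vectors. It is homogeneous for the grading by $|d|$.
\end{constr}

\begin{lemma}\label{lem:fano}
There is no increasing family $(E_d)_{d\in B}$ of free submodules of $(\Z/4)^3$ such that each $E_d$ reduces to $W_d$ modulo $2$.
\end{lemma}

\begin{proof}
Suppose there is. Let $\tilde p_i=E_{(6-i,i,6,6)}$ and $\tilde\ell_j=E_{(6,6,6-j,j)}$. These are free of ranks $1$ and $2$, and they lift $\F_2p_i$ and $\ell_j$. If $p_i\in\ell_j$, then $E_{(6-i,i,6-j,j)}$ is free of rank $1$ and lies in both. Hence $\tilde p_i\subset\tilde\ell_j$. By Nakayama's lemma, $\tilde\ell_j$ is spanned by any two of its three points.

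Choose generators $u_1,u_2,u_3$ for the lifts of the standard basis vectors. After rescaling, the lift of $(1,1,1)$ is generated by $u=u_1+u_2+u_3$. The lift of $(1,1,0)$ lies in $\langle u_1,u_2\rangle\cap\langle u_3,u\rangle=\langle u_1+u_2\rangle$, so it is generated by $u_1+u_2$. Likewise the lifts of $(0,1,1)$ and $(1,0,1)$ are generated by $u_2+u_3$ and $u_1+u_3$. These three points are collinear, so $u_1+u_3=a(u_1+u_2)+b(u_2+u_3)$ for some $a,b\in\Z/4$. This gives $a=b=1$ and $a+b=0$, which is impossible.
\end{proof}

\begin{prop}\label{prop:fano}
Let $k\ge4$, let $\nu$ be odd, and let $D'=D(\nu(1+X_1),\dots,\nu(1+X_k))$, with $X$ as in Construction~\ref{constr:fano}. Then $D'$ is not isomorphic to a direct summand of the $R$-module $D(\Lambda)$ for any $k$-graph $\Lambda$.
\end{prop}

\begin{proof}
Each $1+X_i$ is invertible over $\Z$, so $D'=L\otimes\Z[1/\nu]$ and $D'/4D'=L/4L$. Put $x_i=\nu t_i-1\in R$. Since $\nu^2\equiv1\pmod4$, the element $x_i$ acts on $L/4L$ as $X_i$, and $t_i^{\pm1}$ acts as a polynomial in $X_i$.

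Suppose that $D(\Lambda)=D'\oplus D''$. Let $\varphi\colon R^3\to D'$ send the basis vectors to twice the standard basis vectors of $\Z^3$, viewed in $L_0$. Then $\varphi(R^3)+2D'=2P+2D'$. The module $N$ of \eqref{eq:NZ} is therefore $N'\oplus D''/2D''$, where
\[
N'=L/2P=\bigoplus_{d\in B}W_d ,
\]
and $\beta$ takes values in $N'$.

Give $S=\Z[x_1,\dots,x_4]\subset R$ its $\N^4$-grading. For $a=\sum_da_dx^d\in S^3$, with $a_d\in\Z^3$, we have $\varphi(a)\equiv(2a_d)_{d\in B}$ modulo $4D'$. Hence the $S$-module $Z_0=Z\cap(S/2S)^3$ is graded. Its component of degree $d$ is $W_d$ for $d\in B$, and is $\F_2^3$ otherwise. The map $\beta\colon Z_0\to N'$ is the identity of $W_d$ in the degrees $d\in B$, and is zero in all other degrees. Take the extension given by Theorem~\ref{thm:lift}, divide it by $D''/2D''$, and restrict it to $Z_0$. We obtain an extension of $S$-modules
\[
0\to N'\to E_0\to Z_0\to0\qquad\text{with }2e=\beta(\bar e).
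\]

We claim that this extension can be replaced by a graded one. Choose a graded free $S$-module $H$ and a degree-preserving surjection $h\colon H\to Z_0$, with kernel $K\supset2H$. A lift of $h$ to $E_0$ restricts to an $S$-linear map $\psi\colon K\to N'$ with $\psi(2y)=\beta(h(y))$ for $y\in H$. For homogeneous $y\in K$, let $\psi_0(y)$ be the component of $\psi(y)$ in the degree of $y$. Then $\psi_0$ extends to a degree-preserving $S$-linear map. It still satisfies $\psi_0(2y)=\beta(h(y))$, because $\beta h$ preserves degrees. So
\[
E'=(H\oplus N')/\{(y,-\psi_0(y)):y\in K\}
\]
is a graded extension of $Z_0$ by $N'$ with $2e=\beta(\bar e)$, as claimed.

For $d\in B$ we now have an exact sequence $0\to W_d\to E'_d\to W_d\to0$, in which multiplication by $2$ induces the identity from the quotient to the subgroup. Thus $E'_d$ is a free $\Z/4$-module with $E'_d/2E'_d=W_d$. If $d+e_i\in B$, the map $x_i\colon E'_d\to E'_{d+e_i}$ is injective on the subgroup and on the quotient, hence injective. These maps commute. They therefore identify the $E'_d$ with an increasing family of submodules of $E'_{(6,6,6,6)}\cong(\Z/4)^3$ lifting the $W_d$. This contradicts Lemma~\ref{lem:fano}.
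\end{proof}

\begin{rmk}
The obstruction disappears when $2$ is inverted. Indeed, $L\otimes\Z[\frac12]=P\otimes\Z[\frac12]$. The action of the $1+X_i$ on $P$ is given by the vertex matrices of three disjoint copies of a product of $1$-graphs, each of which has a unipotent Jordan block as its matrix.
\end{rmk}

\section{A random field and its symmetries}\label{sec:field}

In this section and the next, $k\ge1$ is arbitrary and $X$ is any homogeneous family, with decomposition $M_0\oplus\dots\oplus M_{T-1}$ and $T\ge2$. Put
\[
\Sigma=\{n\in\Z^k:0\le|n|<T\},\qquad\dn n=\{m\in\Sigma:m\le n\}.
\]
The set $\dn n$ is finite, and its cardinality depends only on $|n|$.

\subsection{The field}
For each $\ell$, choose an affine basis $S_\ell$ of $M_\ell$ with barycentre $0$. Set $S_\ell=\{0\}$ for $\ell<0$. Every $\mu\in M_\ell$ has barycentric coordinates $\pi_\mu(s)$, $s\in S_\ell$, and $\pi_0$ is uniform. We note that a probability measure on $S_\ell$ is determined by its mean.

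\begin{constr}\label{constr:field}
For $0\le\ell<T$, consider the finitely many vectors
\[
\mu=\sum_{\varnothing\ne I\subset\{1,\dots,k\}}(-1)^{|I|+1}s_IX^{e_I}\in M_\ell,\qquad s_I\in S_{\ell-|I|}.
\]
Replacing $X$ by the similar family $\varepsilon X$, with $\varepsilon$ small, we may assume that $\pi_\mu>0$ for all of them. Choose a finite set $\Theta$ and, for each $\ell$ and each such $\mu$, a map $f_{\ell,\mu}\colon\Theta\to S_\ell$ that sends the uniform measure to $\pi_\mu$.

Let $\Omega$ be the set of functions $\theta\colon\Sigma\to\Theta$ that are invariant under translation by $\{a\in2T\Z^k:|a|=0\}$. It is finite, and we give it the uniform probability measure. Put $\omega_p=0$ when $|p|<0$. For $p\in\Sigma$, define $\omega_p\colon\Omega\to S_{|p|}$ by induction on $|p|$:
\[
\mu_p=\sum_{I\ne\varnothing}(-1)^{|I|+1}\omega_{p-e_I}X^{e_I},\qquad\omega_p=f_{|p|,\mu_p}(\theta_p).
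\]
Thus $\omega_p$ depends only on $\theta|_{\dn p}$, and it takes every value in $S_{|p|}$.
\end{constr}

For $n\in\Sigma$, let $\Sigma_n$ be the union of the sets $\dn p$ over all $p\in\Sigma$ with $p\ge n$. Every $m\in\Sigma_n$ satisfies $|m_i-n_i|<T$ for all $i$. So the periodicity identifies no two points of $\Sigma_n$, and the coordinates $\theta_m$, $m\in\Sigma_n$, are independent and uniform. Below, $m<p$ means that $m\le p$ and $m\neq p$.

\begin{lemma}\label{lem:markov}
Let $n<p$ in $\Sigma$, let $I_0=\{i:p_i>n_i\}$, and let $U=\bigcup_{n\le m<p}\dn m$. Then
\begin{equation}\label{eq:markov}
\Ex\big[\omega_p\,\big|\,\theta|_U\big]=\sum_{\varnothing\ne I\subset I_0}(-1)^{|I|+1}\omega_{p-e_I}X^{e_I}.
\end{equation}
In particular, the conditional distribution of $\omega_p$ given $\theta|_U$ depends only on the $\omega_m$ with $n\le m<p$.
\end{lemma}

\begin{proof}
Put $\xi_m=\omega_m-\mu_m=\sum_{I}(-1)^{|I|}\omega_{m-e_I}X^{e_I}$, where $I$ now runs over all subsets. Since the $X_i$ commute, this can be inverted by a geometric series in each direction:
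\begin{equation}\label{eq:invert}
\omega_p=\sum_{m\in\dn p}\xi_mX^{p-m}.
\end{equation}
If $m\in U$, then $\xi_m$ is a function of $\theta|_U$. If $m\in\dn p\setminus U$, then $\xi_m$ has mean zero in $\theta_m$ when the other coordinates in $\dn p$ are fixed. Hence
\[
\Ex\big[\omega_p\,\big|\,\theta|_U\big]=\sum_{m\in U}\xi_mX^{p-m}.
\]
Now $U=\bigcup_{i\in I_0}\dn{(p-e_i)}$ and $\bigcap_{i\in I}\dn{(p-e_i)}=\dn{(p-e_I)}$. Inclusion--exclusion, together with \eqref{eq:invert} at the points $p-e_I$, gives \eqref{eq:markov}. The last assertion follows because $n\le p-e_I<p$ for $\varnothing\neq I\subset I_0$, and a distribution on $S_{|p|}$ is determined by its mean.
\end{proof}

\subsection{The symmetry groups}

\begin{defn}
For $n\in\Sigma$, let $\cP_n$ be the partition of $\Omega$ according to the value of $\theta|_{\dn n}$. Let $\Delta$ be the group of all permutations of $\Omega$. Let $\Delta_n$ be the subgroup of those $g\in\Delta$ such that, for every $m\in\Sigma$ with $m\ge n$, the map $g$ permutes the cells of $\cP_m$ and $\omega_m\circ g=\omega_m$.
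\end{defn}

If $n\le m$, then $\cP_m$ refines $\cP_n$ and $\Delta_n\subset\Delta_m$. The next proposition says that $\Delta_n$ is large enough to erase everything about the past of $n$ except $\omega_n$.

\begin{prop}\label{prop:transitive}
Two cells of $\cP_n$ lie in the same $\Delta_n$-orbit if and only if $\omega_n$ takes the same value on them.
\end{prop}

\begin{proof}
Necessity is clear. For the converse, list $\{m\in\Sigma:m\ge n\}$ as $m_0=n,m_1,m_2,\dots$, with $|m_j|$ nondecreasing, and put $U_j=\bigcup_{i\le j}\dn{m_i}$. We construct permutations $g_j$ of $\Theta^{U_j}$, each descending to the previous one, such that for all $i\le j$ the map $g_j$ descends to a permutation of $\Theta^{\dn{m_i}}$ that preserves $\omega_{m_i}$. Let $g_0$ be the transposition of the two given elements of $\Theta^{\dn n}$.

Suppose $g_{j-1}$ has been constructed, and write $p=m_j$. We claim that the set $U=\dn p\cap U_{j-1}$ equals $\bigcup_{n\le m<p}\dn m$. Indeed, every $m$ with $n\le m<p$ precedes $p$ in the list. Conversely, for $i<j$ we have $\dn p\cap\dn{m_i}=\dn{(p\wedge m_i)}$ and $n\le p\wedge m_i<p$.

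It follows that $g_{j-1}$ descends to a permutation $g'$ of $\Theta^U$ that preserves $\omega_m$ for $n\le m<p$. Put $Y=\dn p\setminus U$. By Lemma~\ref{lem:markov}, for each $y\in\Theta^U$ the maps $z\mapsto\omega_p(y,z)$ and $z\mapsto\omega_p(g'y,z)$ on $\Theta^Y$ take each value equally often. Choose a permutation $h_y$ of $\Theta^Y$ with $\omega_p(g'y,h_yz)=\omega_p(y,z)$ for all $z$. Since $U_j=U_{j-1}\sqcup Y$, we can define
\[
g_j(\theta,z)=\big(g_{j-1}\theta,\ h_{\theta|_U}z\big).
\]
This permutation has the required properties.

The last $g_j$ is a permutation of $\Theta^{\Sigma_n}$. Extending it by the identity on the remaining coordinates of $\Omega$ gives an element of $\Delta_n$ that interchanges the two cells.
\end{proof}

\section{The \texorpdfstring{$k$}{k}-graph of a homogeneous family}\label{sec:graph}

\subsection{From cosets to paths}
We first build paths inside the slab $\Sigma$, then stack copies of the slab, and finally divide by translations.

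\begin{constr}\label{constr:slab}
Adjoin to $\Sigma$ a least element $\bot$ and a greatest element $\top$. Let $\Delta_\bot$ be the trivial group, and let $\cP_\top$ be the partition of $\Omega$ into points. For $n\le m$ with $n\ne\top$ and $m\ne\bot$, put
\[
\cE(n,m)=\{(g\Delta_n,C):g\in\Delta,\ C\in g\cP_m\}.
\]
This makes sense because $\Delta_n$ preserves the partition $\cP_m$. The \emph{vertices at $l\in\Sigma$} are the elements of $\cE(l,l)$. The source of $(g\Delta_n,C)\in\cE(n,l)$ is the vertex $(g\Delta_l,C)$. The range of $(g\Delta_l,C)\in\cE(l,m)$ is the vertex $(g\Delta_l,C^l)$, where $C^l$ is the cell of $g\cP_l$ containing $C$. If the source of $(\alpha,C)\in\cE(n,l)$ is the range of $(\alpha',C')\in\cE(l,m)$, we define
\begin{equation}\label{eq:compose}
(\alpha,C)(\alpha',C')=(\alpha,C').
\end{equation}
Here $\alpha\subset\alpha'$, so $\alpha$ and $\alpha'$ translate $\cP_m$ to the same partition, and the product lies in $\cE(n,m)$. This composition is visibly associative. Moreover, for each $l\in\Sigma$ with $n\le l\le m$, an element of $\cE(n,m)$ has exactly one factorization through a vertex at $l$, namely
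\begin{equation}\label{eq:factor}
(g\Delta_n,C)=(g\Delta_n,C^l)(g\Delta_l,C).
\end{equation}
\end{constr}

\begin{constr}\label{constr:Gamma}
Fix a nonempty finite set $\mathsf L$, whose size will be chosen later. Write each $n\in\Z^k$ as $\bar n+j(n)Te_1$ with $\bar n\in\Sigma$ and $j(n)\in\Z$. For $n\le m$ in $\Z^k$, put $\cC(n,m)=\cE(\bar n,\bar m)$ if $j(n)=j(m)$, and otherwise put
\[
\cC(n,m)=\cE(\bar n,\top)\times\mathsf L\times\big(\cE(\bot,\top)\times\mathsf L\big)^{j(m)-j(n)-1}\times\cE(\bot,\bar m).
\]
The range of such a tuple is that of its first entry, and the source is that of its last entry. Two tuples are composed by concatenating them and multiplying the two adjacent entries by \eqref{eq:compose}. The disjoint union of the sets $\cC(n,m)$ is then a category $\cC$. By \eqref{eq:factor}, it is a $k$-graph for the degree map equal to $m-n$ on $\cC(n,m)$.

Let $a\in\Z^k$ with $|a|=0$, and define $\tau_a\in\Delta$ by $(\tau_a\theta)_m=\theta_{m-a}$. Then
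\[
\tau_a\cP_m=\cP_{m+a},\qquad\omega_{m+a}\circ\tau_a=\omega_m,\qquad\tau_a\Delta_n\tau_a^{-1}=\Delta_{n+a}.
\]
So $(\alpha,C)\mapsto(\alpha\tau_a^{-1},C)$ is a bijection $\cE(n,m)\to\cE(n+a,m+a)$, where translation fixes $\bot$ and $\top$. It respects ranges, sources and composition. Applying it to every $\cE$-entry of a tuple gives an action of $\{a:|a|=0\}$ on $\cC$. Together with the identifications $\cC(n,m)=\cC(n+Te_1,m+Te_1)$, this gives an action of the group $\{a\in\Z^k:|a|\in T\Z\}$ on $\cC$. The action preserves degrees and is free on vertices, so the quotient is a $k$-graph, which we call $\Gamma$.

The $k$-graph $\Gamma$ is finite, and each of its vertices has a \emph{level} $|\bar n|\in\{0,\dots,T-1\}$. The group $\Delta$ acts on $\Gamma$ by $h(\alpha,C)=(h\alpha,hC)$ in each $\cE$-entry.
\end{constr}

Let $K_1,\dots,K_k$ be the vertex matrices of $\Gamma$. We let them act on column vectors, that is, on functions $\Gamma^0\to\Q$.

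\begin{prop}\label{prop:Gamma}
For a suitable choice of $\mathsf L$ there is a positive integer $\rho$ with the following properties.
\begin{enumerate}
\item On the space of $\Delta$-invariant functions, $(K_i)_i$ is similar to $(G\oplus X_i)_i$, where $G$ is a matrix, independent of $i$, with characteristic polynomial $z^T-\rho^T$.
\item For each $i$, all entries of $K_i^T+K_i^{T+1}+\dots+K_i^{2T-1}$ are positive.
\end{enumerate}
\end{prop}

\begin{proof}
Label the vertex $(g\Delta_n,gC)$ by $\omega_n(C)$. This is compatible with translations, and by Proposition~\ref{prop:transitive} it identifies the $\Delta$-orbits of vertices of level $\ell$ with $S_\ell$. As $S_\ell$ is an affine basis of $M_\ell$, the invariant functions supported on level $\ell$ form the space $\Q1_\ell\oplus M_\ell^*$ of affine functions on $M_\ell$.

Let $|n|=\ell<T-1$, and let $f$ be an invariant function supported on level $\ell+1$. The edges of degree $e_i$ with range $(\Delta_n,C)$ correspond to the cells of $\cP_{n+e_i}$ inside $C$. Their number $\kappa_\ell$ depends only on $\ell$. Hence
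\[
(K_if)(\Delta_n,C)=\kappa_\ell\,\Ex\big[f(\omega_{n+e_i})\,\big|\,C\big].
\]
By \eqref{eq:markov}, the conditional mean of $\omega_{n+e_i}$ is $\omega_nX_i$. So $K_i1_{\ell+1}=\kappa_\ell1_\ell$, and $K_iu=\kappa_\ell X_iu$ for $u\in M_{\ell+1}^*$.

Now let $|n|=T-1$. An edge with range $(\Delta_n,C)$ consists of a point of $C$, an element of $\mathsf L$, and an arbitrary element of $\cE(\bot,m)$, where $m=n+e_i-Te_1$ has level $0$. Since $\omega_m$ is uniformly distributed on $S_0$, we get $K_i1_0=\kappa_{T-1}1_{T-1}$ and $K_iM_0^*=0$. Here $\kappa_{T-1}$ is $|\mathsf L|$ times a positive integer independent of $i$. We choose $|\mathsf L|$ so that $\kappa_0\cdots\kappa_{T-1}$ is a perfect $T$-th power $\rho^T$. The functions $1_\ell$ then span the block $G$. Rescaling the spaces $M_\ell^*$ removes the factors $\kappa_\ell$ from the other block. This proves (1).

For (2), let $v$ and $w$ be vertices, and choose $h\in[T,2T-1]$ congruent modulo $T$ to the level of $w$ minus the level of $v$. A path of degree $he_i$ passes from one slab to a later one, so its first and last entries can be chosen independently. Every vertex at $n$ is the range of an element of $\cE(n,\top)$ and the source of an element of $\cE(\bot,n)$. Hence $K_i^h(v,w)>0$.
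\end{proof}

\subsection{Polynomials in the vertex matrices}

\begin{lemma}\label{lem:poly}
Let $\Gamma$ be a finite $l$-graph with vertex matrices $K=(K_1,\dots,K_l)$. Let a finite group $\Delta$ act on $\Gamma$, and let $\Pi$ be the average of the resulting permutation matrices. Let $p_1,\dots,p_k$ be nonzero polynomials in $l$ variables with nonnegative rational coefficients. For all sufficiently divisible $\nu$, the matrices
\[
\nu p_1(K)\Pi,\quad\nu p_2(K),\quad\dots,\quad\nu p_k(K)
\]
are the vertex matrices of a finite $k$-graph.
\end{lemma}

\begin{proof}
Let $c_{i,n}$ be the coefficient of $z^n$ in $p_i$. We choose finite alphabets $\mathsf A_i$ whose letters have weights in $\N^l\times\Delta$. The alphabet $\mathsf A_1$ has $\nu c_{1,n}/|\Delta|$ letters of weight $(n,g)$ for each $n$ and $g$. For $i\ge2$, the alphabet $\mathsf A_i$ has $\nu c_{i,n}$ letters of weight $(n,1)$ for each $n$. Only $\mathsf A_1$ carries nontrivial group elements, so the weights extend to a homomorphism $u\mapsto(n_u,g_u)$ on the product $\mathsf A_1^*\times\dots\times\mathsf A_k^*$ of free monoids.

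Let $\Lambda$ be the set of pairs $(u,\gamma)$ with $\gamma\in\Gamma^{n_u}$. Define
\[
r(u,\gamma)=r(\gamma),\qquad s(u,\gamma)=g_u^{-1}s(\gamma),\qquad(u,\gamma)(u',\gamma')=\big(uu',\gamma\,(g_u\gamma')\big),
\]
and let the degree of $(u,\gamma)$ be the vector of lengths of the $k$ words in $u$. This is a category with objects $\Gamma^0$. A splitting of the degree determines the factorization of $u$, which in turn determines that of $\gamma$. So $\Lambda$ is a $k$-graph, and counting its edges gives the stated matrices.
\end{proof}

\section{Main results and consequences}\label{sec:main}

\begin{thm}\label{thm:yes}
Let $k\ge1$. Let $X^{(1)},\dots,X^{(s)}$ be homogeneous families of $k$ matrices, let $\mu^{(j)}_i$ be positive integers, and put
\[
C_i=\bigoplus_{j=1}^s\big(\mu_i^{(j)}+X_i^{(j)}\big).
\]
There is a constant $\lambda_0$ such that the following hold for all integers $\lambda_1,\dots,\lambda_k\ge\lambda_0$.
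\begin{enumerate}
\item There is a commuting family $B$ of positive rational matrices, similar to $(\lambda_i\oplus C_i\oplus J_i)_i$ for some family $J$ with $J_1=0$, such that $\nu B$ is the family of vertex matrices of a finite $k$-graph for all sufficiently divisible $\nu$.
\item If $A$ is any commuting family of primitive nonnegative integer matrices similar to $(\lambda_i\oplus C_i\oplus0)_i$, then for all sufficiently divisible $\nu$ the family $\nu A$ is realizable by a finite $k$-graph with positive vertex matrices.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:Gamma} to each $X^{(j)}$, with a common $T\ge2$. This gives $k$-graphs $\Gamma_j$, groups $\Delta^{(j)}$ and integers $\rho_j$. The product $\Gamma_1\times\dots\times\Gamma_s$ is an $(sk)$-graph on which $\prod_j\Delta^{(j)}$ acts. Its vertex matrices $K_{j,i}$ are those of $\Gamma_j$, acting on the $j$-th tensor factor. Define
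\[
\eta_j(z)=\frac1T\sum_{h=T}^{2T-1}\Big(\frac z{\rho_j}\Big)^h,\qquad
q_{j,i}(z)=\mu_i^{(j)}+z+\frac{\lambda_i}{s}\,\eta_j(z)-\Big(\frac z{\rho_j}\Big)^T\big(\mu_i^{(j)}+z\big).
\]
Take $\lambda_0$ larger than $sT\rho_j$ and $sT\mu_i^{(j)}$ for all $i$ and $j$. Then $q_{j,i}$ has nonnegative coefficients, and its coefficients in degrees $T,\dots,2T-1$ are positive.

By Proposition~\ref{prop:Gamma}(1), the invariant functions on $\Gamma_j^0$ split into three parts: the $\rho_j$-eigenline of $G$, the rest of the block $G$, and the block $X^{(j)}$. On the second part the eigenvalues of $G$ are $\rho_j\zeta$ with $\zeta^T=1\ne\zeta$. On the third part $(X_i^{(j)})^T=0$. So on these three parts, respectively,
\[
\eta_j(K_{j,i})=1,\ 0,\ 0\qquad\text{and}\qquad q_{j,i}(K_{j,i})=\lambda_i/s,\ \ 0,\ \ \mu_i^{(j)}+X_i^{(j)}.
\]
Put
\[
p_i(K)=\sum_{j=1}^sq_{j,i}(K_{j,i})\prod_{j'\ne j}\eta_{j'}(K_{j',i}).
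\]
This matrix is positive by Proposition~\ref{prop:Gamma}(2). Consider its action on the invariant functions on the product. It acts as $\lambda_i$ on the tensor product of the eigenlines. It acts as $\mu_i^{(j)}+X_i^{(j)}$ on the tensor product of the block $X^{(j)}$ with the other eigenlines. On all remaining summands it is zero.

The averaging matrix $\Pi$ commutes with every $K_{j,i}$ and is the projection onto the invariant functions. Hence $B=(p_1(K)\Pi,p_2(K),\dots,p_k(K))$ is a commuting family of positive matrices with the similarity type stated in (1). Lemma~\ref{lem:poly} completes the proof of (1), and (2) follows from (1) and Lemma~\ref{lem:compare}.
\end{proof}

To apply our results to explicit positive matrices, we attach a Perron eigenvalue to a given family.

\begin{constr}\label{constr:positive}
Let $X$ be a commuting family of nilpotent integer $r\times r$ matrices, and let $V=\{0,1,\dots,r,\infty\}$. Write $\delta_v$ for the standard basis vectors of $\Z^V$. Let $\iota$ be the matrix with rows $\delta_j-\delta_0$, and let $\pi$ be the matrix with columns $\delta_j-\delta_\infty$, for $1\le j\le r$. Let $\mathbf J$ be the $V\times V$ matrix all of whose entries are $1$. Then $\iota\pi=1$, $\iota\mathbf J=0$ and $\mathbf J\pi=0$. For a positive integer $c$, define
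\[
A_i(X,c)=c\,\mathbf J+\pi(1+X_i)\iota .
\]
These integer matrices commute, and they are positive when $c$ is large. The family $A(X,c)$ is similar to $\big(c(r+2)\oplus(1+X_i)\oplus0\big)_i$.
\end{constr}

\begin{thm}\label{thm:no}
Let $k\ge4$, let $X$ be the family of Construction~\ref{constr:fano}, and let $c$ be so large that the matrices $A_i(X,c)$ are positive. If $\nu$ is odd, then the $R$-module $D(\nu A(X,c))$ is not isomorphic to $D(\Lambda)$, or to a direct summand of $D(\Lambda)$, for any row-finite $k$-graph $\Lambda$ without sources.
\end{thm}

\begin{proof}
Write $A_i=A_i(X,c)$. We have $\iota A_i=(1+X_i)\iota$, $A_i\pi=\pi(1+X_i)$ and $\iota\pi=1$. So right multiplication by $\iota$ and by $\pi$ exhibits $D(\nu(1+X_1),\dots,\nu(1+X_k))$ as a direct summand of $D(\nu A)$. Now apply Proposition~\ref{prop:fano}.
\end{proof}

\begin{cor}\label{cor:both}
For every $k\ge4$ there is a commuting family $A$ of $k$ positive integer matrices such that $\nu A$ is realizable for all sufficiently divisible $\nu$ and for no odd $\nu$. The entries can be taken arbitrarily large, and the ratio of any two of them arbitrarily close to $1$.
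\end{cor}

\begin{proof}
The family $X$ of Construction~\ref{constr:fano} is homogeneous. For all large $c$, both Theorem~\ref{thm:yes}(2) and Theorem~\ref{thm:no} therefore apply to $A(X,c)$. The entries of $A_i(X,c)$ differ from $c$ by an amount bounded independently of $c$.
\end{proof}

Thus, from rank four on, commutativity, positivity and the size of the entries do not suffice to produce a $k$-graph, even if the vertex set may be changed. On the other hand, Theorem~\ref{thm:yes}(1) and the proof of Lemma~\ref{lem:compare} show that no graded module is excluded once denominators are allowed.

\begin{cor}
Let $k\ge1$, and let $X$ be any homogeneous family of $k$ matrices of size $r$. There are a finite $k$-graph $\Lambda$ with positive vertex matrices and positive integers $\nu$ and $\lambda$ such that
\[
D(\Lambda)\cong\Z[1/\nu]\oplus\Z[1/\nu]^r,
\]
where $t_i$ acts as $\nu\lambda\oplus\nu(1+X_i)$ and the nonzero positive elements are those with positive first coordinate.\qed
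\end{cor}

\end{document}
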